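\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
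\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fZ}{\mathfrak{Z}}

\title{Local converse theorems for classical groups\\ in families and modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split odd orthogonal, a symplectic or a quasi-split unitary group of Witt index $n$ over a $p$-adic field, and let $A$ be any commutative $\Z[1/p,\mu_{4p^\infty}]$-algebra. We show that the Whittaker model of a co-Whittaker $A[G]$-module is determined by its central character and by its gamma factors twisted by families of representations of $\GL_k$, for $k\leq n$. No prime other than $p$ is inverted, $p=2$ is allowed, and no cuspidality is assumed. There are three consequences. First, in bounded depth, the endomorphism ring of the integral Gelfand--Graev representation is generated by the center of the group and by coefficients of gamma factors. Second, generic $\ell$-modular representations of $G$ satisfy a converse theorem, with twists over Artinian algebras, for every $\ell\neq p$. Third, for odd orthogonal and symplectic groups, a congruence between the transfers to $\GL_N$ of two generic $\ell$-adic representations with congruent central characters comes from a congruence on $G$.
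\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ and let $G$ be a split odd orthogonal, a symplectic or a quasi-split unitary group over $F$, of Witt index $n\geq1$. Write $E$ for the quadratic extension defining $G$ in the unitary case, and put $E=F$ otherwise. Fix a Whittaker datum $(N,\theta)$. Over $\C$, the local converse theorem says that an irreducible $\theta$-generic representation $\pi$ of $G$ is determined by its central character and by the factors:
\[\gamma(s,\pi\times\tau,\psi),\qquad \tau \text{ irreducible generic on }\GL_k(E),\quad 1\leq k\leq n.\]
It goes back to Jiang and Soudry \cite{JS}, who used more twists, and to Zhang \cite{Zh1,Zh2}, Morimoto \cite{Mor} and Jo \cite{Jo}.

For general linear groups, Moss \cite{Mo1} and Liu--Moss \cite{LM} proved converse theorems for families of representations. Results of this kind drive the proof of the local Langlands correspondence in families by Helm and Moss \cite{HM}. Modulo $\ell$ one has to allow twists over rings with nilpotents, already for $\GL_2$ \cite{Mo2}. For classical groups, Dat, Helm, Kurinczuk and Moss \cite{DHKM2} established the correspondence in families after inverting an integer depending on $G$. Very recently Girsch and Kurinczuk \cite{GK} constructed Langlands--Shahidi gamma factors and the generic transfer to $\GL_N$ in families, inverting only $p$. To our knowledge it has remained open whether gamma factors determine the representation in this generality, even for irreducible representations over $\Fl$ with $\ell$ non-banal. We show that they do.

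Put $\Lambda=\Z[1/p,\mu_{4p^\infty}]\subseteq\C$ and let $A$ be a commutative $\Lambda$-algebra. A smooth $A[G]$-module is of \emph{Whittaker type} if its $\theta$-coinvariants are free of rank one over $A$. We call it \emph{co-Whittaker} if moreover all its non-zero quotients have non-zero $\theta$-coinvariants; admissibility will not be needed. In Section \ref{sec gamma} we attach to such modules Rankin--Selberg factors $\Gamma(X,\pi\times\tau)$. They are Laurent series, and they form the only functorial interpolation of the complex factors.

\begin{thm*}
Let $\pi_1$ and $\pi_2$ be co-Whittaker $A[G]$-modules with the same central character. Suppose that:
\[\Gamma(X,\pi_1\times\tau)=\Gamma(X,\pi_2\times\tau)\]
whenever $1\leq k\leq n$ and $\tau$ is the part of depth at most $r$, for some $r$, of the Gelfand--Graev $A$-representation of $\GL_k(E)$. Then $\pi_1$ and $\pi_2$ have the same Whittaker model.
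\end{thm*}

Zhang's proof over $\C$, which builds on Baruch \cite{Ba} and on Cogdell, Shahidi and Tsai \cite{CST}, has three ingredients:
\begin{enumerate}
\item[(1)] the functional equation of the zeta integrals for $G\times\GL_k(E)$;
\item[(2)] an analysis of partial Bessel functions along the Bruhat cells;
\item[(3)] an inversion argument, by which the twists of rank $k$ control the cells with $k$ sign changes.
\end{enumerate}
We keep this outline, but the usual justification of each point fails over $A$. Point (1) rests on the uniqueness of Bessel and Fourier--Jacobi models, which is not available over a general ring. We prove the equation only for the regular representations over $\Lambda$. Their coinvariants have no torsion, so it can be checked over $\C$, and the whole problem lifts to them. Point (2) is usually carried out for cuspidal representations. The general case is then read off from poles of gamma factors, which may cancel modulo $\ell$. We use instead a lemma valid for any smooth Whittaker function with values in any module. Point (3) becomes elementary once the Gelfand--Graev representation is itself allowed as a twist.

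What comes out is a statement on arbitrary smooth modules, Theorem \ref{thm sub}, of which the converse theorem is a special case. Section \ref{sec GG} deduces generators for the endomorphism ring of the Gelfand--Graev representation of $G$, and Section \ref{sec mod} deals with $\ell$-modular representations and congruences. Even orthogonal groups are not treated.

\section{Preliminary results}

All representations are smooth, and unadorned tensor products are over $\Lambda$. The ring $\Lambda$ contains $\sqrt p$ and the Weil indices of $F$. Haar measures are normalized so that open pro-$p$ subgroups have volume a power of $p$.

\paragraph{The groups.} We write $x\mapsto\bar x$ for the generator of $\operatorname{Gal}(E/F)$, and $\GL_k$ for $\GL_k(E)$. From now on $G$ is the full isometry group of one of the following spaces.
\begin{itemize}
\item[(B)] A symmetric or hermitian space with basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$.
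\item[(FJ)] A symplectic or skew-hermitian space with basis $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$.
\end{itemize}
Here $\langle e_i,e_{-i}\rangle=1$ for $i>0$, and $\langle e_i,e_j\rangle=0$ for $i+j\neq0$. The center $Z$ of $G$ is the compact group of scalars $z$ with $z\bar z=1$. A representation of $\SO_{2n+1}(F)$ is viewed as a representation of $\operatorname{O}_{2n+1}(F)$ on which $-1$ acts trivially.

Let $B=TN$ be the group of upper triangular matrices in $G$. Let $P$ be the stabilizer of $\mathcal L=\langle e_1,\dots,e_n\rangle$; it contains $\GL_1\subseteq\dots\subseteq\GL_n$ in the usual way. Put $N_k=N\cap\GL_k$. Fix a non-trivial character $\psi:F\to\Lambda^\times$, let $\psi_E=\psi\circ\operatorname{tr}_{E/F}$, and set:
\[\theta(u)=\psi_E(u_{1,2}+\dots+u_{n-1,n})\times\begin{cases}\psi_E(u_{n,0})&\text{in case (B),}\\ \psi(u_{n,-n})&\text{in case (FJ).}\end{cases}\]
As $\psi$ varies, this gives all Whittaker data up to conjugacy.

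\paragraph{The Whittaker functor.} For $\pi\in\Rep_\Lambda(G)$ we denote by $\Wh(\pi)$ its $(N,\theta)$-coinvariants and by $[v]$ the class of $v\in\pi$. For $\GL_k$ we use the same notation with $(N_k,\theta^{-1})$. The functor $\Wh$ is exact, and it commutes with direct sums and extension of scalars \cite[Lem 2.1 \& 2.2]{MT}.

A \emph{Whittaker function} with values in a $\Lambda$-module $\cM$ is a map $W:G\to\cM$ which is right invariant under an open subgroup and satisfies $W(ug)=\theta(u)W(g)$ for $u\in N$. The basic example is $W_v(g)=[gv]$, with values in $\Wh(\pi)$. If $\pi$ is of Whittaker type over $A$, the functions $W_v$ form its Whittaker model, and the action of $Z$ on $\Wh(\pi)\simeq A$ is its central character. For a compact open subgroup $C$ of $N$ we put:
\[v_C=\vol(C)^{-1}\int_C\theta(u)^{-1}\,uv\,du,\]
and we define $W_C$ likewise by right translation. Then $[v_C]=[v]$, and $(v_C)_{C'}=v_{C'}$ if $C\subseteq C'$.

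\paragraph{Complex specializations.} Smooth representations over $\Z[1/p]$ decompose according to depth, and those of depth at most $r$ have a finitely generated projective generator \cite[App]{Dat}. An index $r$ will denote the part of depth at most $r$.

Let $\cH_G$ and $\cH_k$ be the spaces $C_c^\infty(G,\Lambda)$ and $C_c^\infty(\GL_k,\Lambda)$ with the action by left translation. They are projective generators. By \cite[Lem 2.5]{MT}, integration over $N$ gives:
\begin{equation}\label{eq reg}\Wh(\cH_G)\simeq\ind_N^G(\theta^{-1}),\end{equation}
and similarly for $\GL_k$. Composed with $a\mapsto a^{-1}$, such an integration also gives a surjection from $\cH_k$ onto the Gelfand--Graev representation $\cG_k=\ind_{N_k}^{\GL_k}(\theta^{-1})$. Set:
\[\cY=\Wh(\cH_G)\otimes\Wh(\cH_{k,r}).\]
A \emph{specialization} is a pair of morphisms $\cH_G\to\pi'$ and $\cH_{k,r}\to\tau'$ to irreducible generic complex representations, with $\tau'$ of depth at most $r$. It maps $\cY$ to the line $\Wh(\pi')\otimes_\C\Wh(\tau')$.

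\begin{lemma}\label{lemma sep}
An element of $\cY$ which vanishes under all specializations is zero.
\end{lemma}

\begin{proof}
By \eqref{eq reg}, $\cY$ is a module of $\Lambda$-valued functions on $G\times\GL_k$, so it embeds in $\cY\otimes\C$. Over a field, tensor products of separating families of linear forms are separating. We may therefore consider one factor at a time, say the first. For $v'\in\pi'$, the morphism $f\mapsto\pi'(f)v'$ induces on $\ind_N^G(\theta^{-1})$ the form $\varphi\mapsto\int_{N\backslash G}\varphi W_{v'}$. These forms separate complex-valued $\varphi$ by the Plancherel formula for Whittaker functions \cite{De}.
\end{proof}

\paragraph{Jacquet modules for $\GL_k$.} Let $\fZ$ be the center of $\Rep_\Lambda(\GL_k)_r$. We use two results of \cite{DHKM1}. A finitely generated representation over $\Z_\ell$, $\ell\neq p$, is admissible over the image of the Bernstein center, which is a finitely generated $\Z_\ell$-algebra (Theorem 1.2 there). Jacquet functors preserve admissibility over noetherian $\Z[1/p]$-algebras (Corollary 1.5 there).

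\begin{lemma}\label{lemma Jacquet}
Fix a parabolic subgroup of $\GL_k$ and a central element $z$ of its Levi factor. There is a polynomial $f$ over $\fZ$ with $f(0)=1$ such that $f(z)$ kills the Jacquet module of every $\tau\in\Rep_\Lambda(\GL_k)_r$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a finitely generated projective generator in depth at most $r$ over $\Z[1/p]$. Let $\mathcal A=\End(\mathcal P)$ and let $\fZ_0$ be the center of $\mathcal A$. Both $\mathcal A$ and $\mathcal A/\fZ_0$ are torsion free, and centers commute with the field extension $\Q_\ell/\Q$. Hence $\fZ_0\otimes_\Z\Z_\ell$ is the center of $\mathcal A\otimes_\Z\Z_\ell$.

The Jacquet module $J$ of $\mathcal P$ is finitely generated; let $y\in J^t$ be a tuple of generators. Let $I_d\subseteq\Z[1/p]$ be the annihilator of $z^{-d}y$ in $J^t/\sum_{0\leq i<d}\fZ_0z^{-i}y$. These ideals increase with $d$. By the results just recalled, the endomorphism $z^{-1}$ of $J\otimes_\Z\Z_\ell$ is integral over $\fZ_0\otimes_\Z\Z_\ell$. By flatness, $I_d\not\subseteq(\ell)$ for $d$ large. This holds for each $\ell\neq p$, so some $I_d$ is the unit ideal. Thus $z^{-1}$ satisfies on $J$ a monic polynomial over $\fZ_0$, and we take for $f$ the reciprocal polynomial. It works for every $\tau$, because $\tau$ is a quotient of a sum of copies of $\mathcal P$.
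\end{proof}

\section{Gamma factors and the functional equation (1)}\label{sec gamma}

Fix $1\leq k\leq n$ and a depth $r$. Let $H\subseteq G$ be the isometry group of $\langle e_{\pm1},\dots,e_{\pm k}\rangle$. Let $Q=H\cap P=\GL_kU$ be its Siegel parabolic subgroup, and $\bar U$ the opposite unipotent radical. An element $u\in U$ is given by the matrix $b(u)=(u_{i,-j})_{1\leq i,j\leq k}$. Choose a monomial element $w_k\in H$ which conjugates $U$ to $\bar U$, and such that $a\mapsto a^*=w_k^{-1}aw_k$ preserves $\GL_k$, $N_k$ and $\theta|_{N_k}$. Put:
\[Y=\left\{\begin{pmatrix}1_k&0\\ *&1_{n-k}\end{pmatrix}\right\}\subseteq\GL_n.\]
For $g\in\GL_n$, let $y(g)\in E^k$ consist of the first $k$ entries of the last row of $g$.

When $G$ is symplectic, the Weil representation and the induced representations below live on the metaplectic cover of $H$, which splits canonically over unipotent subgroups. We then let $\chi_0$ be a genuine character of the cover of $\GL_k$ defined by the Weil index. In the other cases $\chi_0=1$.

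In case (FJ), $\omega$ is the Weil representation on $C_c^\infty(E^k,\Lambda)$ given by:
\[\omega(a)\phi(y)=\chi_1(a)|\det a|_E^{1/2}\phi(ya),\qquad \omega(u)\phi(y)=\psi(-y\,b(u)\,{}^t\bar y)\,\phi(y),\]
with $\omega(w_k)$ a Fourier transform times a unit of $\Lambda$. In the symplectic case $\chi_1$ is given by a Weil index. In the unitary case it comes from a fixed extension to $E^\times$ of the quadratic character of $E/F$. We choose this extension of $2$-power order, dividing $4$ if $p$ is odd, so that it has values in $\Lambda$. In case (B), all factors involving $\phi$ are to be replaced by $1$.

\paragraph{Zeta integrals.} Let $\nu=\operatorname{val}_E\circ\det$. For $\tau\in\Rep_\Lambda(\GL_k)_r$, let $\tau_X$ be the module $\tau[X^{\pm1}]$ on which $a$ acts by $\chi_0(a)X^{\nu(a)}\tau(a)$. Let $I(\tau)$ and $I^*(\tau)$ be obtained by normalized induction from $Q$ to $H$ of $\tau_X$ and of $\tau_X^*:a\mapsto\tau_X(a^*)$. For a Whittaker function $W$ with values in $\cM$, and $\xi$ in $I(\tau)$ or $I^*(\tau)$, set:
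\[\Psi(W,\xi,\phi)=\int_{N_kU\backslash H}\int_Y\omega(h)\phi(y(x))\;W(xh)\otimes[\xi(h)]\,dx\,dh.\]

\begin{lemma}\label{lemma support}
The coefficient of each power of $X$ in $\Psi(W,\xi,\phi)$ is a finite sum in $\cM\otimes\Wh(\tau)$. The result is a Laurent series in $X$ if $\xi\in I(\tau)$, and in $X^{-1}$ if $\xi\in I^*(\tau)$.
\end{lemma}

\begin{proof}
As $Q\backslash H$ is compact, it is enough to consider the support of $(a,x)\mapsto W(ax)$ on $\GL_k\times Y$, for finitely many translates of $W$. Write $ax\in N_n\operatorname{diag}(t_1,\dots,t_n)\GL_n(\mathfrak o_E)$. The simple roots are bounded on the support of $W$, because $1-\theta(u)$ is a unit whenever it is non-zero. So all $|t_i|_E$ are bounded above, and $\nu(a)$ is bounded below. Next, $|t_{k+1}\cdots t_n|_E$ is the largest absolute value of a maximal minor of the last $n-k$ rows of $ax$, so $x$ is bounded. Finally, if $\nu(a)$ is fixed the $|t_i|_E$ are also bounded below, so $a$ stays in a compact subset of $N_k\backslash\GL_k$.
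\end{proof}

Let us recall the complex theory. Let $\pi'$ and $\tau'$ be irreducible generic complex representations and put $X=q_E^{-s}$. The zeta integrals converge in a half plane and are rational in $X$. So is the operator $M:I(\tau')\to I^*(\tau')$ given by $M\xi(h)=\int_U\xi(w_k^{-1}uh)\,du$. There is $\Gamma(X,\pi'\times\tau')\in\C(X)$ such that:
\begin{equation}\label{eq FE}\Psi(W_{v},M\xi,\phi)=\Gamma(X,\pi'\times\tau')\,\Psi(W_{v},\xi,\phi)\end{equation}
for all $v\in\pi'$, $\xi\in I(\tau')$ and $\phi$. See \cite{So,Ka} for orthogonal groups, \cite{GRS,Ka} for symplectic groups, and \cite{BAS,Zh2} for unitary groups. In all cases \eqref{eq FE} expresses the uniqueness of Bessel or Fourier--Jacobi models \cite{GGP}. In the orthogonal case it is usually written with $\SO_{2k}$ and an outer twist for odd $k$; working with $\operatorname{O}_{2k}$ absorbs the twist. The factor $\Gamma$ is the gamma factor before normalization. The usual normalizing factor depends only on $\tau'$ and on the central character of $\pi'$.

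\paragraph{Intertwining operators.} The next lemma follows the algebraic method of \cite{Wa}, which was extended to families in \cite{DHKM2,MoT}. We include the proof because we also need the metaplectic case.

\begin{lemma}\label{lemma inter}
There are $D\in1+X^{-1}\fZ[X^{-1}]$ and equivariant $\Lambda[X^{\pm1}]$-linear maps $M^\sharp:I(\tau)\to I^*(\tau)$, natural in $\tau$, such that:
\[M^\sharp\xi(1)=D\int_U\xi(w_k^{-1}u)\,du\]
when $\xi$ is supported in $Qw_k^{-1}U$. For irreducible complex $\tau'$ we have $M^\sharp=DM$.
\end{lemma}

\begin{proof}
Let $J$ be the normalized Jacquet module of $I(\tau)$ along $Q$. By the geometric lemma, the $k+1$ double cosets of $Q$ in $H$ filter $J$ with graded pieces $J_0,\dots,J_k$. The piece $J_j$ is induced from the Jacquet module of $\tau_X$ of type $(k-j,j)$, the second block being twisted by conjugate inverse transpose. The piece $J_k$ is the submodule coming from the open cell, and the integral in the statement identifies it with $\tau_X^*$.

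Let $z$ be the scalar $p^2\in\GL_k$, or a lift of it to the cover, and let $d=\operatorname{val}_E(p^2)$. This central element acts on $J_j$ through $c_jX^{d(k-2j)}z_j$, where $z_j=\operatorname{diag}(p^21_{k-j},p^{-2}1_j)$ and $c_j\in\Lambda^\times$ does not depend on $\tau$. Let $f_j$ be the polynomial attached to $z_j$ by Lemma \ref{lemma Jacquet}. The operator:
\[\Delta=\prod_{j<k}f_j\big(c_j^{-1}X^{-d(k-2j)}z\big)\]
maps $J$ into $J_k$, and acts on $J_k$ by $D=\prod_{j<k}f_j(c_j^{-1}c_kX^{-2d(k-j)}z_k)$. We define $M^\sharp$ from $\Delta:J\to\tau_X^*$ by Frobenius reciprocity.

For $\tau'$ irreducible complex and $\operatorname{Re}(s)$ large, $M$ corresponds to an equivariant retraction $\rho:J\to J_k$. Then $\Delta=\rho\Delta=D\rho$.
\end{proof}

\paragraph{Test data.} We use sections of the kind introduced in \cite{Ba}. Let $\bar U_i$ be the group of elements of $\bar U$ congruent to $1$ modulo $p^i$. For $m\in\tau$, let $\xi_{m,i}\in I(\tau)$ be supported on $Q\bar U_i$ and equal to $m$ on $\bar U_i$. Once $\bar U_i$ fixes $W$ and $\phi$, we have:
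\begin{equation}\label{eq small}\Psi(W,\xi_{m,i},\phi)=c\int_{N_k\backslash\GL_k}\int_Y\phi(y(xa))\,W(xa)\otimes[\tau(a)m]\;\eta(a)X^{\nu(a)}\,dx\,da,\end{equation}
where $c\in\Lambda^\times$ and $\eta:\GL_k\to\Lambda^\times$ is a smooth character.

\begin{lemma}\label{lemma section}
Let $U_0$ be a compact subgroup of $U$. For $i$ large, $M^\sharp\xi_{m,i}(w_ku)=\vol(\bar U_i)\,Dm$ for all $u\in U_0$.
\end{lemma}

\begin{proof}
In block form:
\[\begin{pmatrix}1&0\\ c&1\end{pmatrix}\begin{pmatrix}1&b\\ 0&1\end{pmatrix}=\begin{pmatrix}(1+bc)^{-1}&b\\ 0&1+cb\end{pmatrix}\begin{pmatrix}1&0\\ (1+cb)^{-1}c&1\end{pmatrix}.\]
If $b$ is bounded and $c\equiv0$ modulo $p^i$ with $i$ large, the last factor lies in $\bar U_i$ and $1+bc$ is as close to $1$ as we wish. By continuity the identity also holds in the metaplectic cover, with the lift of the Levi component which is close to $1$. So $U_0$ fixes $\xi_{m,i}$. It remains to apply Lemma \ref{lemma inter} to the right translate of $\xi_{m,i}$ by $w_k$, which is supported in the open cell.
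\end{proof}

\begin{lemma}\label{lemma test}
Let $v\in\pi$ and $m\in\tau$. There are $v'\in\pi$, $\xi\in I(\tau)$ and $\phi$ such that $\Psi(W_{v'},\xi,\phi)=[v]\otimes[m]$.
\end{lemma}

\begin{proof}
For $1\leq j<n$, let $N^{(j)}$ be the group of elements of $N_n$ whose off-diagonal entries lie in column $j+1$. In case (B), let $N^{(n)}$ be the unipotent radical of $P$. For $g\in\GL_j$ and $u\in N^{(j)}$ we have $W_v(gu)=\psi_E(g_ju_j)W_v(g)$. Here $g_j$ is the last row of $g$, and $u_j\in E^j$ is the top of the $(j+1)$-th column of $u$.

Consequently, averaging $v$ against $\theta^{-1}$ over a suitable compact open subgroup of $N^{(j)}$ multiplies $W_v|_{\GL_j}$ by the characteristic function of the set where $g_j$ lies in a prescribed small ball around $(0,\dots,0,1)$. Such a $g$ lies in $N_j\GL_{j-1}b$, where $b\in\GL_j$ has last row $g_j$ and agrees with the identity elsewhere. If the ball is small, $b$ fixes the vector being averaged.

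We perform these averages for $j=1,2,\dots$ in turn, and call $v'$ the result. In case (FJ) there is no step $j=n$. There we take for $\phi$ the characteristic function of a small ball around $y(1)$, which restricts the last row of $g\in Y\GL_k$ in the same way. By induction, the function $\phi(y(g))W_{v'}(g)$ on $Y\GL_k$ is supported on $N_k\Omega$ and equals $[v]$ on $\Omega$. Here $\Omega$ is the set of lower triangular matrices in $Y\GL_k$ whose rows lie in the chosen balls.

With small enough balls, the volume of $\Omega$ is a power of $p$, and $\eta(a)X^{\nu(a)}\tau(a)m=m$ for $xa\in\Omega$. So \eqref{eq small} is a unit times $[v]\otimes[m]$, and we rescale $\xi_{m,i}$.
\end{proof}

\begin{prop}\label{prop gamma}
There is a unique family of linear maps:
\[\Gamma:\Wh(\pi)\otimes\Wh(\tau)\longrightarrow\big(\Wh(\pi)\otimes\Wh(\tau)\big)((X^{-1})),\]
natural in $\pi\in\Rep_\Lambda(G)$ and $\tau\in\Rep_\Lambda(\GL_k)_r$, which for irreducible generic complex $\pi',\tau'$ induces on $\Wh(\pi')\otimes_\C\Wh(\tau')$ the multiplication by the expansion of $\Gamma(X,\pi'\times\tau')$.

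Moreover, if $v\in\cH_G$, $\xi\in I(\cH_{k,r})$ and $\Psi(W_v,\xi,\phi)$ is a Laurent polynomial, then:
\begin{equation}\label{eq univ}D^{-1}\Psi(W_v,M^\sharp\xi,\phi)=\Gamma\,\Psi(W_v,\xi,\phi)\quad\text{in }\cY((X^{-1})).\end{equation}
\end{prop}

\begin{proof}
Start with $\pi=\cH_G$ and $\tau=\cH_{k,r}$. Given $[v]\otimes[m]\in\cY$, take $v',\xi,\phi$ as in Lemma \ref{lemma test}. Since $D$ is invertible in $\fZ[[X^{-1}]]$, the series $D^{-1}\Psi(W_{v'},M^\sharp\xi,\phi)$ lies in $\cY((X^{-1}))$. By \eqref{eq FE}, each specialization sends it to $\Gamma(X,\pi'\times\tau')$ times the image of $[v]\otimes[m]$. Adding such series, we find one with the same property for any element of $\cY$, and it is unique by Lemma \ref{lemma sep}. This defines a linear map $\Gamma$ on $\cY$. Both sides of \eqref{eq univ} have the same specializations, so they are equal.

A specialization composed with endomorphisms of $\cH_G$ and $\cH_{k,r}$ is again a specialization. So $\Gamma$ commutes with these endomorphisms, and it is natural on direct sums of copies of $\cH_G$ and $\cH_{k,r}$. These are projective generators and $\Wh(\pi)\otimes\Wh(\tau)$ is right exact in each variable. Hence $\Gamma$ extends uniquely to all $\pi$ and $\tau$.
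\end{proof}

By uniqueness, $\Gamma$ does not depend on $r$. Now let $\pi$ be of Whittaker type over $A$, and let $\tau$ be an $A[\GL_k]$-module of bounded depth. By naturality the coefficients of $\Gamma$ descend to $\Wh(\pi)\otimes_A\Wh(\tau)\simeq\Wh(\tau)$. We denote the resulting series of operators by $\Gamma(X,\pi\times\tau)$. If $\tau$ is of Whittaker type over an $A$-algebra $A'$, it is an element of $A'((X^{-1}))$. Naturality also shows that it is compatible with base change, and that it is unchanged when $\pi$ or $\tau$ is replaced by a subquotient with the same coinvariants.

\section{The converse theorem}

Evaluation at $1$ gives a linear form $\operatorname{ev}:\Wh(\cG_k)\to\Lambda$. Every $f\in\cG_k$ lies in some $\cG_{k,r}$, so it defines natural endomorphisms $\gamma_{f,i}$ of the functor $\Wh$ on $\Rep_\Lambda(G)$ by:
\[\sum_{i\in\Z}\gamma_{f,i}([v])\,X^i=(1\otimes\operatorname{ev})\,\Gamma([v]\otimes[f]).\]
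Let $\fB$ be the $\Lambda$-algebra of natural endomorphisms generated by $Z$ and by the $\gamma_{f,i}$, for $1\leq k\leq n$, $f\in\cG_k$ and $i\in\Z$. This section is devoted to the following statement.

\begin{thm}\label{thm sub}
Let $\pi\in\Rep_\Lambda(G)$ and let $L$ be a $\fB$-submodule of $\Wh(\pi)$. If $v\in\pi$ and $[v]\in L$, then $W_{v_C}$ takes all its values in $L$ for $C$ large. In particular $L=\Wh(\pi_L)$, where $\pi_L$ is the subrepresentation $\{v\in\pi\mid W_v(G)\subseteq L\}$.
\end{thm}

It implies the theorem of the introduction:

\begin{corollary}\label{cor converse}
Let $\pi_1,\pi_2$ be of Whittaker type over $A$, with the same central character. Suppose that $\Gamma(X,\pi_1\times\tau)=\Gamma(X,\pi_2\times\tau)$ for $\tau=\cG_{k,r}\otimes A$, for all $k\leq n$ and all $r$. Then their Whittaker models contain a common function $W$ with $W(1)=1$. If $\pi_1$ and $\pi_2$ are co-Whittaker, the two models are equal.
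\end{corollary}

\begin{proof}
Identify $\Wh(\pi_1\oplus\pi_2)$ with $A^2$. By hypothesis each generator of $\fB$ acts by the same scalar on both factors, so the diagonal is a $\fB$-submodule. Theorem \ref{thm sub} gives $v_i\in\pi_i$ with $[v_i]=1$ and $W_{v_1}=W_{v_2}$. The quotient of $\pi_i$ by $A[G]v_i$ has zero coinvariants, so it vanishes if $\pi_i$ is co-Whittaker.
\end{proof}

\subsection{Averaging on a Bruhat cell (2)}

The Weyl group of $G$ is the group of signed permutations of $\varepsilon_1,\dots,\varepsilon_n$. We use the same letter for an element $w$ and for a representative. Call $w$ \emph{relevant} if each simple root $\alpha$ with $w\alpha>0$ is sent to a simple root. It is standard that these are the products of the longest element by the longest element of a standard Levi subgroup \cite{CST}. Hence a relevant $w$ with exactly $k$ sign changes is trivial if $k=0$, and is represented in $\GL_kw_k$ if $k\geq1$.

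Put $N_w^+=N\cap w^{-1}Nw$, and let $N_w^-$ be the product of the remaining root groups in $N$. We let $C$ run through an exhausting sequence of $T$-conjugates of the group of integral matrices in $N$. For every $w$ we then have $C=C^+C^-$, with $C^\pm=C\cap N_w^\pm$. Note that if a Whittaker function $W$ vanishes on a Bruhat cell, so does $W_C$.

\begin{lemma}\label{lemma cell}
Let $W$ be a Whittaker function which vanishes on the boundary $\partial$ of $BwB$. Then its support in $BwB$ lies in $Bw\Omega$ for a compact set $\Omega\subseteq N_w^-$, so that we can define for $t\in T$:
\[j_w(t)=\int_{N_w^-}W(twu)\,\theta(u)^{-1}du.\]
For $C$ large, $W_C$ vanishes on $BwB$ in each of the following cases:
\begin{enumerate}
\item[(a)] $j_w=0$;
\item[(b)] $w$ is not relevant;
\item[(c)] $w=1$ and $W$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is an open subgroup fixing $W$, then $W$ vanishes on the open set $\partial\cdot K$. The complement of this set in the closure of $BwB$ has compact image in $B\backslash G$, contained in $B\backslash BwB\simeq N_w^-$. This gives $\Omega$.

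Suppose that $C\supseteq\Omega$. On $BwB$, the function $W_C$ is supported in $BwC$ and transforms by $\theta$ under $C$ on the right. So we need only show that $W_C(tw)=0$ for $t\in T$. Integrating first over $C^+$ gives:
\[W_C(tw)=\begin{cases}\vol(C^-)^{-1}j_w(t)&\text{if }\theta(twuw^{-1}t^{-1})=\theta(u)\text{ for all }u\in C^+,\\ 0&\text{otherwise.}\end{cases}\]
This settles (a). In case (b) there is a simple root $\alpha$ such that $w\alpha$ is positive and not simple. As soon as $\theta$ is non-trivial on the intersection of $C$ with the root group of $\alpha$, the condition above fails for every $t$. In case (c), $j_1=W|_T$ vanishes on $Z(T\cap K)$. The condition on $t$ forces the $t_i/t_{i+1}$ for $i<n$ to be close to $1$, as well as $t_n/t_0$ in case (B) and $t_n\bar t_n$ in case (FJ). For $C$ large it therefore implies $t\in Z(T\cap K)$.
\end{proof}

\begin{corollary}\label{cor Siegel}
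Let $W$ be a Whittaker function. For $C$ large, $W_C|_P$ is compactly supported modulo $N$, and it is zero if $W$ vanishes on $Z$.
\end{corollary}

\begin{proof}
The only relevant cell in $P$ is $B$. So the second claim follows from cases (b) and (c), by induction on the length of $w$. For the first, let $K$ be a compact open subgroup fixing $W$, and let $W'$ be the product of $W$ and the characteristic function of $NZK$. By the second claim applied to $W-W'$, we have $W_C=W'_C$ on $P$ for $C$ large. Finally $W'_C$ is supported in $NZKC$.
\end{proof}

\subsection{Inversion (3)}

For $0\leq k\leq n$ put:
\[\Sigma_k=\{g\in G\mid\dim(g\mathcal L\cap\mathcal L)\geq n-k\}.\]
This set is closed and bi-invariant under $P$. It is the union of the cells $BwB$ for which $w$ has at most $k$ sign changes. In particular $\Sigma_0=P$ and $\Sigma_n=G$.

For $k\geq1$, let $N'=w_k^{-1}Yw_k\cdot U$. This is the abelian subgroup of $N$ formed by the roots $\varepsilon_i+\varepsilon_j$ with $i\leq k$. It lies in $N_w^-$ for every Weyl element $w\in\GL_kw_k$. The character $\theta$ is trivial on $N'$, except in case (FJ) with $k=n$.

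\begin{prop}\label{prop inversion}
Let $L\subseteq\Wh(\cH_G)$ be a $\fB$-submodule, let $v\in\cH_G$, and let $W$ be the reduction of $W_v$ modulo $L$. Suppose that $W_v|_P$ is compactly supported modulo $N$, and that $W$ vanishes on $\Sigma_{k-1}$ for some $k\geq1$. Then for all $a\in\GL_k$ and $b\in B$:
\begin{equation}\label{eq vanish}\int_{N'}W(aw_kub)\,\theta(u)^{-1}du=0.\end{equation}
\end{prop}

\begin{proof}
The hypotheses also hold for $bv$, so we may take $b=1$. The set $H\smallsetminus Qw_kU$ lies in $\Sigma_{k-1}$, which is left invariant under $Y$. As in Lemma \ref{lemma cell}, we find a compact subgroup $U_0\subseteq U$ such that $W(xh)=0$ for $x\in Y$ and $h\in H\smallsetminus Qw_kU_0$.

Let $f\in\cG_k$, and lift it to $m\in\cH_{k,r}$ for some $r$. Let $\lambda$ be the pullback of $\operatorname{ev}$ to $\Wh(\cH_{k,r})$, and let $\mu$ be the reduction modulo $L$. Fix $\phi$, and take $\xi=\xi_{m,i}$ with $i$ large.

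By \eqref{eq small}, the series $\Psi(W_v,\xi,\phi)$ only involves $W_v|_P$. So it is a Laurent polynomial, and its coefficients are sums of tensors $l\otimes[m']$ with $l\in L$. By naturality, the coefficients of $(1\otimes\lambda)\Gamma(l\otimes[m'])$ are the elements $\gamma_{f',j}(l)$, where $f'$ is the image of $m'$ in $\cG_k$. They lie in $L$. Hence \eqref{eq univ} applies, and $\mu\otimes\lambda$ kills its right-hand side.

On the left-hand side we first apply $\mu\otimes1$, which commutes with $D$ and restricts the integral to $Qw_kU_0$. There $M^\sharp\xi$ is given by Lemma \ref{lemma section}, and $D$ cancels. Applying $\lambda$ we get:
\[\int_{N_k\backslash\GL_k}\Phi(a)\,f(a^*)\,\eta'(a)\,X^{-\nu(a)}\,da=0,\]
where $\eta':\GL_k\to\Lambda^\times$ is a smooth character and:
\[\Phi(a)=\int_{U_0}\int_Y\omega(w_ku)\phi(y(xa))\;W(xaw_ku)\,dx\,du.\]
The function $\Phi$ is locally constant and does not depend on $f$. On the other hand $a\mapsto f(a^*)$ is an arbitrary element of $\cG_k$. Take it supported on $N_kaK$ and equal to $1$ on $aK$, for a small open pro-$p$ subgroup $K$. The volume of $N_k\backslash N_kaK$ is a unit, so $\Phi(a)=0$. This holds for every $a$ and every $\phi$.

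Now fix $a$. By the proof of Lemma \ref{lemma support}, $W(xaw_ku)$ is compactly supported in $(x,u)$. In case (FJ), take for $\phi$ the characteristic function of a small ball around $y(1)$. Then $\omega(u)\phi=\theta(u)^{-1}\phi$ for $u\in U_0$. Moreover $\omega(w_k)\phi(y(xa))$ is a unit independent of $x$ on the support: either $k<n$ and $y(1)=0$, or $k=n$ and $Y$ is trivial. So in all cases:
\[\int_U\int_YW(xaw_ku)\,\theta(u)^{-1}dx\,du=0.\]
Conjugating $x$ past $aw_k$ multiplies the measure by a unit and gives \eqref{eq vanish}.
\end{proof}

\subsection{Proof of Theorem \ref{thm sub}}

The vector $v$ lies in the image of a morphism $\cH_G\to\pi$, and the preimage of $L$ in $\Wh(\cH_G)$ is a $\fB$-submodule. So we may assume $\pi=\cH_G$. We are free to replace $v$ by $v_C$ finitely many times. Let $W$ be the reduction of $W_v$ modulo $L$. It vanishes on $Z$, since $[v]\in L$ and $L$ is stable under $Z$. By Corollary \ref{cor Siegel}, we may assume that $W_v|_P$ is compactly supported modulo $N$ and that $W$ vanishes on $\Sigma_0$. Further averaging preserves both properties.

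Order the remaining cells by the number of sign changes, and then by length. The boundary of a cell is a union of earlier cells. Suppose that $W$ vanishes on all cells before $BwB$, where $w$ has $k\geq1$ sign changes. We claim that $W_C$ vanishes on $BwB$ for $C$ large. There are finitely many cells, so this will prove the theorem.

By Lemma \ref{lemma cell}(b) we may assume that $w$ is relevant, so $w\in\GL_kw_k$. For $t\in T$, write $tw=t'aw_k$, where $a\in\GL_k$ and $t'\in T$ fixes $e_{\pm1},\dots,e_{\pm k}$. The element $t'$ commutes with $aw_k$ and normalizes $N'$. It also preserves $\theta|_{N'}$, because $t'=1$ in the only case where this character is non-trivial. As $W$ vanishes on $\Sigma_{k-1}$, we can apply Proposition \ref{prop inversion} with $b=t'u_1$, where $u_1\in N_w^-$. It gives:
\[\int_{N'}W(twuu_1)\,\theta(uu_1)^{-1}du=0.\]
Integrating over $u_1\in N'\backslash N_w^-$, we obtain $j_w(t)=0$. The claim follows from Lemma \ref{lemma cell}(a). \qed

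\section{An application to the Gelfand--Graev representation}\label{sec GG}

Let $G^\circ=\SO_{2n+1}(F)$ in the orthogonal case and $G^\circ=G$ otherwise. Let $\cG_r$ be the part of depth at most $r$ of $\ind_N^{G^\circ}(\theta^{-1})$, with coefficients in $\Lambda$. As in \eqref{eq reg}, $\cG_r=\Wh(\cH_{G^\circ,r})$. The algebra $\fB$ acts on it, and by naturality this action commutes with right translations.

\begin{thm}
The morphism $\fB\to\End_{\Lambda[G^\circ]}(\cG_r)$ is surjective. In other words, the endomorphism ring of $\cG_r$ is generated over $\Lambda$ by the center of $G^\circ$ and by the coefficients of the gamma factors twisted by $\GL_1,\dots,\GL_n$.
\end{thm}

\begin{proof}
Each Bernstein component of the complex Gelfand--Graev representation is finitely generated \cite{BH}, and finitely many of them have depth at most $r$. So there is a tuple $y\in\cG_r^t$ whose entries generate $\cG_r\otimes\C$.

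Let $e$ be an endomorphism of $\cG_r$. For $\pi$ of depth at most $r$ we have $\Wh(\pi)=\cG_r\otimes_{\cH_{G^\circ}}\pi$, so $e$ defines a natural endomorphism of $\Wh$ on these representations. By Theorem \ref{thm sub}, $\fB y$ is the module of coinvariants of a subrepresentation of $\cH_{G^\circ,r}^t$. It is therefore stable under $e$, and $ey=by$ for some $b\in\fB$. Then $e-b$ vanishes on $\cG_r\otimes\C$, which contains $\cG_r$.
\end{proof}

\section{Consequences for $\ell$-modular representations}\label{sec mod}

Let $\ell\neq p$ be any prime, and let $\mathcal K$ be an algebraic closure of the fraction field of $W(\Fl)$. Fix an isomorphism $\mathcal K\simeq\C$. Let $\mathcal O\subseteq\mathcal K$ be the ring of integers of a large enough finite extension of this fraction field. Then $\mathcal O$ and its residue field $\Fl$ are $\Lambda$-algebras.

By Helm \cite{He}, $\cG_{k,r}\otimes\mathcal O$ is an admissible co-Whittaker module over the corresponding factor $\fC$ of the integral Bernstein center of $\GL_k$. The $\mathcal O$-algebra $\fC$ is finitely generated, flat and reduced. By uniqueness of Whittaker models in characteristic $\ell$ \cite[Th 4.1]{MT}, irreducible $\theta$-generic $\Fl$-representations of $G$ are of Whittaker type.

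\begin{thm}\label{thm mod}
Let $\bar\pi_1,\bar\pi_2$ be irreducible $\theta$-generic $\Fl$-representations of $G$ with the same central character. Suppose that:
\[\Gamma(X,\bar\pi_1\times\tau)=\Gamma(X,\bar\pi_2\times\tau)\]
for all $k\leq n$, all finite dimensional local $\Fl$-algebras $A'$, and all admissible $A'[\GL_k]$-modules $\tau$ of Whittaker type and of bounded depth. Then $\bar\pi_1\simeq\bar\pi_2$.
\end{thm}

\begin{proof}
The module $\cG_{k,r}\otimes\Fl$ is of Whittaker type over $\bar\fC=\fC\otimes_{\mathcal O}\Fl$. This finitely generated algebra embeds in the product of its finite dimensional local quotients. By compatibility with base change, the two gamma factors twisted by $\cG_{k,r}\otimes\Fl$ agree. Corollary \ref{cor converse} shows that $\bar\pi_1$ and $\bar\pi_2$ have the same Whittaker model.
\end{proof}

We end with $G^\circ=\SO_{2n+1}(F)$ or $\Sp_{2n}(F)$, and we put $d=2n$ or $2n+1$ accordingly. By \cite{CKPSS}, an irreducible generic representation $\pi$ of $G^\circ$ over $\mathcal K$ has a transfer $\Pi$ to $\GL_d(F)$ with the same twisted Langlands--Shahidi gamma factors. Only the cuspidal support of $\Pi$ matters here, so we take $\Pi$ generic. Kaplan \cite{Ka} proved that the normalized Rankin--Selberg factors are Shahidi's. In our notation, for irreducible generic $\tau$:
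\begin{equation}\label{eq Kaplan}\Gamma(X,\pi\times\tau)=\omega_\pi(z)\,\kappa(X,\tau)\,\gamma(X,\Pi\times\chi\tau).\end{equation}
Here $\gamma(X,\cdot)$ is the gamma factor at $s+\frac12$, and $\omega_\pi$ is the central character. The element $z\in Z$, the character $\chi$ of order at most two and the rational function $\kappa(X,\tau)$ do not depend on $\pi$.

\begin{corollary}
For $i=1,2$, let $\pi_i$ be an integral irreducible $\theta$-generic representation of $G^\circ$ over $\mathcal K$, with transfer $\Pi_i$. Let $\bar\pi_i$ be a $\theta$-generic constituent of its reduction modulo $\ell$. Suppose that $\omega_{\pi_1}$ and $\omega_{\pi_2}$ are congruent, and that $\Pi_1$ and $\Pi_2$ are integral with the same generic constituent modulo $\ell$. Then $\bar\pi_1\simeq\bar\pi_2$.
\end{corollary}

\begin{proof}
Choose an admissible $\mathcal O$-lattice $L_i$ in $\pi_i$. The module $\Wh(L_i)$ is torsion free of rank one and has non-zero reduction, so it is free of rank one. Take $\tau=\cG_{k,r}\otimes\mathcal O$. Then $\Gamma_i=\Gamma(X,L_i\times\tau)$ lies in $\fC((X^{-1}))$, and it reduces to $\Gamma(X,\bar\pi_i\times(\cG_{k,r}\otimes\Fl))$.

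Choose also co-Whittaker lattices in the $\Pi_i$. By \cite{Mo1,HM}, the factors $\gamma_i=\gamma(X,\Pi_i\times\chi\tau)$ are defined and compatible with specialization. They are units in the localization of $\fC[X^{\pm1}]$ at the polynomials whose two extreme coefficients are units, hence units in $\fC((X^{-1}))$. Their reductions depend only on the generic constituent of $\Pi_i$ modulo $\ell$, so they are equal.

By \eqref{eq Kaplan}, the identity:
\[\omega_{\pi_2}(z)\,\Gamma_1\,\gamma_2=\omega_{\pi_1}(z)\,\Gamma_2\,\gamma_1\]
holds at every $\mathcal K$-point of $\fC$. It holds over $\fC$, which is finitely generated, flat and reduced. Reducing it and cancelling units shows that $\Gamma_1$ and $\Gamma_2$ have the same reduction. As $k\leq n$ and $r$ are arbitrary, Corollary \ref{cor converse} gives $\bar\pi_1\simeq\bar\pi_2$.
\end{proof}

\end{document}
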